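\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}

\title[Form bounded potentials at a single point]{The fractional Calder\'on problem at a single point for form bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how singular a potential can be if it is to be determined by the fractional Dirichlet-to-Neumann map at one exterior point. For $0<s<1/2$, uniqueness holds for all infinitesimally form bounded distributions. For $s>1/2$ it fails in this class. For every $0<s<1$ it holds for the locally integrable members of the class. The main step is a bound for the zero set of a solution: apart from a set of capacity zero, its Hausdorff dimension is at most $n-1$.
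\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix $0<s<1$ and a bounded open set $\Omega\subset\R^n$, $n\geq1$. Write $\Omega_e=\R^n\setminus\overline\Omega$, and let $X$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. This paper concerns the exterior problem
\begin{equation}\label{eq:main}
((-\Delta)^s+q)u=0\ \text{ in }\Omega,\qquad u-f\in X,
\end{equation}
where $f\in C_c^\infty(\Omega_e)$ and $q$ is a real distribution on $\Omega$. We call $q$ \emph{infinitesimally form bounded}, and write $q\in\mathcal Q^s(\Omega)$, if for every $\eta>0$ there is a constant $C_\eta$ with
\begin{equation}\label{eq:form}
|\langle q,\phi^2\rangle|\leq\eta\|\phi\|_{H^s(\R^n)}^2+C_\eta\|\phi\|_{L^2}^2,\qquad \phi\in C_c^\infty(\Omega).
\end{equation}
We also impose the nonresonance condition
\begin{equation}\label{eq:nonresonance}
v\in X,\quad((-\Delta)^s+q)v=0\text{ in }\Omega\quad\Longrightarrow\quad v=0.
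\end{equation}
Then \eqref{eq:main} has exactly one solution $u_{q,f}$. The Dirichlet-to-Neumann (DN) map $\Lambda_qf=(-\Delta)^su_{q,f}|_{\Omega_e}$ takes values in $C^\infty(\Omega_e)$, so it can be evaluated at a point.

Ghosh, Salo and Uhlmann \cite{GSU20} showed that partial DN data determine a bounded potential. R\"uland and Salo \cite{RS20} extended this to $Z_0^{-s}(\R^n)$, the closure of the test functions in the space of multipliers from $H^s$ to $H^{-s}$. One input observed on an open set is enough by \cite{GRSU20}. Harrach and Lin \cite{HL26} proved that one observation point is enough when the input varies. These last two results require a continuous potential, or a bounded potential and $s\geq1/4$. The restriction comes from unique continuation from sets of positive measure \cite[Proposition~5.1]{GRSU20}.

For strong unique continuation we refer to \cite{FF14,Rul15} and to Prasad \cite{Pra26}, who recently reached $q\in L^{n/2s}_{\rm loc}$ for $n\geq3$ and all $s$. Nodal sets of $s$-harmonic functions are described in \cite{STT20}, and boundary nodal sets for Robin problems with nonsmooth potentials are studied in \cite{Li23}.

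The class $\mathcal Q^s(\Omega)$ contains $L^\infty(\Omega)$ and the Kato class of $(-\Delta)^s$ \cite{CMS90}. It also contains the restrictions to $\Omega$ of all elements of $Z_0^{-s}(\R^n)$. For $n>2s$ it therefore contains $L^{n/2s}$ and the Bessel potential space $W^{-s,n/s}$; see \cite[Section~2]{RS20}.

\para{Main results} Let $\mu$ be a finite signed Borel measure with compact support in $\Omega_e$. Following \cite{HL26}, we consider the data
\[
\mathcal M_{q,\mu}(f)=\int\Lambda_qf\,d\mu .
\]
The point observation $(\Lambda_qf)(x_0)$ corresponds to $\mu=\delta_{x_0}$.

\begin{theorem}\label{thm:uniqueness}
Let $W\subset\Omega_e$ be a nonempty open set and let $\mu\neq0$. Let $q_1,q_2\in\mathcal Q^s(\Omega)$ satisfy \eqref{eq:nonresonance}, and assume one of the following:
\begin{enumerate}[\rm(i)]
\item $0<s<1/2$;
\item $q_1-q_2\in L^1_{\rm loc}(\Omega)$;
\item $q_1-q_2\in W^{-t,p}_{\rm loc}(\Omega)$, where $1<p<\infty$, $0<t\leq s$ and $t<1-1/p$.
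\end{enumerate}
If $\mathcal M_{q_1,\mu}(f)=\mathcal M_{q_2,\mu}(f)$ for all $f\in C_c^\infty(W)$, then $q_1=q_2$ in $\Omega$.
\end{theorem}

Case (ii) contains \cite[Theorem~1.1]{HL26}. It covers bounded, $L^{n/2s}$ and Kato class potentials for every $s$. Case (i) says that, for $s<1/2$, one point determines every potential covered by the uniqueness theorem of \cite{RS20}, where the observation is made on an open set. Since $\Lambda_q$ is symmetric, the choice $\mu=f_0\,dx$ gives the same conclusions for one nonzero input $f_0\in C_c^\infty(\Omega_e)$ observed on $W$.

The numbers $1/2$ and $1-1/p$ cannot be increased.

\begin{theorem}\label{thm:counterexample}
Let $1/2<s<1$, let $\Omega$ be connected, and let $x_0\in\Omega_e$. There are a constant $q_1$ and a nonzero nonnegative measure $\sigma$, compactly supported in $\Omega$, with the following properties. The measure belongs to $W^{-t,p}(\R^n)$ whenever $1<p<\infty$ and $t>1-1/p$. The potentials $q_1$ and $q_2=q_1+\sigma$ belong to $\mathcal Q^s(\Omega)$ and satisfy \eqref{eq:nonresonance}, and
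\[
(\Lambda_{q_1}f)(x_0)=(\Lambda_{q_2}f)(x_0)\quad\text{for all }f\in C_c^\infty(\Omega_e).
\]
\end{theorem}

For example, if $n\geq2$, one point determines a potential in the scale invariant space $W^{-s,n/s}$ when $s<n/(n+1)$, and in general it does not when $s>n/(n+1)$. We do not decide the borderline cases, which are $s=1/2$ in (i) and $t=1-1/p$ in (iii).

Theorem~\ref{thm:uniqueness} rests on the next result. Here $v_{q,\mu}\in X$ is the interior part of the solution with exterior value $\mu$, defined in \eqref{eq:source}.

\begin{theorem}\label{thm:zero-set}
Let $0<s<1$, let $q\in\mathcal Q^s(\Omega)$ satisfy \eqref{eq:nonresonance}, and let $\mu\neq0$. The set of Lebesgue points in $\Omega$ at which $v_{q,\mu}$ vanishes is the union of a set of $H^s$ capacity zero and a set of Hausdorff dimension at most $n-1$.
\end{theorem}

Condition \eqref{eq:form} makes $q$ small on small balls, but gives no rate. Our proof does not use strong unique continuation, and it allows the doubling index of the solution to tend to infinity. We show instead that from one scale to the next the index grows by at most a factor $1+o(1)$, however large it is. The reason is nonlocal. Every homogeneous polynomial on $\R^n$ is the trace of a homogeneous solution of the extension problem with zero Neumann data, a fact that also plays a role in \cite{STT20}. This yields many almost vanishing moments, and they suppress the frequencies at which a Carleman estimate would lose a power of its parameter. It follows that at a zero the solution is almost homogeneous at most scales. Finally, the centers of almost homogeneity at a given scale lie close to a convex hypersurface.

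Several ingredients come from earlier work. The reduction to the zero set by reciprocity is that of \cite{HL26}. Power weights with exponents away from the integers are familiar from \cite{JK85,Rul15}. The geometric step is a boundary variant of Logunov's simplex lemma \cite{Log18}, and the counting of scales follows the quantitative stratification of \cite{CNV15}. The passage from the zero set to the potential is a standard spectral synthesis argument; compare \cite[Chapter~9]{AH96}.

\para{Organization of the paper} In Section~\ref{sec:forward} we set up the forward problem and reduce the inverse problem to an equation for $q_1-q_2$. Section~\ref{sec:ucp} contains the analysis of the zero set. The three theorems are proved in Section~\ref{sec:proof}.

\section{The forward problem}\label{sec:forward}

\subsection{Function spaces and the energy form}\label{sec:spaces}
We write $W^{t,p}$ for the Bessel potential spaces. For $0<t<1$ and $1<p<\infty$, the space $W^{t,p}\cap L^\infty$ is an algebra \cite{Str67}. By the Gagliardo description of the norm, Lipschitz functions vanishing at zero act boundedly on $H^s$ by composition.

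Let $\Capa$ be the Bessel capacity associated with $H^s(\R^n)$. We use the following facts from \cite[Chapters~2 and~6]{AH96}. Let $w\in H^s(\R^n)$.
\begin{enumerate}[\rm(C1)]
\item Every point outside a set of capacity zero is a Lebesgue point of $w$. The Lebesgue value $w^*$ satisfies $\Capa\{|w^*|\geq1\}\leq C\|w\|_{H^s}^2$.
\item Given $\eta>0$ and a set of capacity zero, there are an open set $O$ containing it and a function $g\in H^s(\R^n)$ as follows. The function $w^*$ is defined on $\R^n\setminus O$ and its restriction to this set is continuous. Moreover $0\leq g\leq1$, $g=1$ almost everywhere on $O$, and $\|g\|_{H^s}\leq\eta$.
\end{enumerate}
When $2s>n$, both facts are immediate from the continuity of $w$.

For $q\in\mathcal Q^s(\Omega)$, polarization shows that $\langle q,\phi\psi\rangle$ extends to a bounded symmetric form $q[\phi,\psi]$ on $X$. Put
\[
B_q(v,w)=\int_{\R^n}(-\Delta)^{s/2}v\,(-\Delta)^{s/2}w\,dx+q[v,w].
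\]
By \eqref{eq:form}, $B_q$ becomes coercive on $X$ after adding a multiple of the $L^2$ inner product. The embedding $X\subset L^2(\Omega)$ is compact. Hence, under \eqref{eq:nonresonance}, $B_q$ induces an isomorphism from $X$ onto $X^*$.

\subsection{The measured data and reciprocity}
Let $C_{n,s}$ be the constant in the singular integral formula for $(-\Delta)^s$. The function $F_\mu(x)=C_{n,s}\int|x-z|^{-n-2s}\,d\mu(z)$ is smooth near $\overline\Omega$, and $(-\Delta)^s\mu=-F_\mu$ in $\Omega$. As in \cite{HL26}, define $v_{q,\mu}\in X$ by
\begin{equation}\label{eq:source}
B_q(v_{q,\mu},\phi)=\int_\Omega F_\mu\phi\,dx,\qquad\phi\in X.
\end{equation}
For $\mu=f\,dx$ we write $F_f$ and $v_{q,f}$, so that $u_{q,f}=f+v_{q,f}$. For any $w\in X$, the function $(-\Delta)^sw$ equals $-C_{n,s}\int_\Omega w(z)|\cdot-z|^{-n-2s}\,dz$ in $\Omega_e$. It is smooth there, and Fubini's theorem gives
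\begin{equation}\label{eq:fubini}
\int(-\Delta)^sw\,d\mu=-\int_\Omega F_\mu w\,dx.
\end{equation}

\begin{lemma}[{\cite[Theorem~1.2]{GSU20}}]\label{lem:open-ucp}
Let $w\in H^r(\R^n)$ for some $r\in\R$. If $w$ and $(-\Delta)^sw$ both vanish on a nonempty open set, then $w=0$.
\end{lemma}

The next two statements are versions for our class of potentials of results in \cite{HL26} and \cite{GSU20,RS20}, respectively. All potentials in them belong to $\mathcal Q^s(\Omega)$ and satisfy \eqref{eq:nonresonance}.

\begin{proposition}[Reciprocity]\label{prop:reciprocity}
Let $W\subset\Omega_e$ be nonempty and open. Then $\mathcal M_{q_1,\mu}=\mathcal M_{q_2,\mu}$ on $C_c^\infty(W)$ if and only if
\[
(q_1-q_2)[v_{q_1,\mu},\phi]=0\quad\text{for all }\phi\in X.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:source}, \eqref{eq:fubini} and symmetry,
\[
\mathcal M_{q,\mu}(f)-\int(-\Delta)^sf\,d\mu=-B_q(v_{q,\mu},v_{q,f})=\int f(-\Delta)^sv_{q,\mu}\,dx .
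\]
So the data agree exactly when $(-\Delta)^s(v_{q_1,\mu}-v_{q_2,\mu})=0$ in $W$. By Lemma~\ref{lem:open-ucp}, this means $v_{q_1,\mu}=v_{q_2,\mu}$. That in turn holds exactly when $v_{q_1,\mu}$ satisfies \eqref{eq:source} for $q_2$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:runge}
The functions $v_{q,f}$ with $f\in C_c^\infty(\Omega_e)$ are dense in $X$.
\end{lemma}
\begin{proof}
Every element of $X^*$ has the form $B_q(w,\cdot)$ with $w\in X$. If it annihilates all $v_{q,f}$, then \eqref{eq:source} and \eqref{eq:fubini} give $(-\Delta)^sw=0$ in $\Omega_e$. Hence $w=0$ by Lemma~\ref{lem:open-ucp}.
\end{proof}

\section{Unique continuation for form bounded potentials}\label{sec:ucp}

\subsection{Local properties of the extension}
We write $\bx=(x,y)\in\R^n\times\R$ and set
\[
d\omega=y^{1-2s}\,dx\,dy\ \text{ on }\{y>0\},\qquad \gamma=n-2s,\qquad D=\gamma+2.
\]
For $a\in\R^n$, let $B_r(a)$ be the ball in $\R^{n+1}$ with center $(a,0)$. Its upper half is $B_r^+(a)$ and its intersection with $\R^n$ is $B_r'(a)$. The norm of $L^2(\omega)$ is denoted by $\|\cdot\|$, and
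\[
H(a,r)=H_U(a,r)=\|U\|_{L^2(B_r^+(a);\omega)}.
\]
The center is dropped when $a=0$.

Let $\mathcal H_r(a)$ be the completion of $C_c^\infty(B_r(a))|_{y>0}$ in the norm $\|\nabla\Phi\|$. The traces of $\Phi,\Psi$ on $\{y=0\}$ are written $\phi,\psi$. On $\mathcal H_r(a)$ we have the standard inequalities
\begin{equation}\label{eq:trace}
r^{-1}\|\Phi\|+r^{-s}\|\phi\|_{L^2}+\|(-\Delta)^{s/2}\phi\|_{L^2}\leq C\|\nabla\Phi\|,
\end{equation}
and $H^1(B_r^+;\omega)$ embeds compactly in $L^2(B_r^+;\omega)$.

\begin{definition}\label{def:solution}
A real function $U\in H^1(B_r^+(a);\omega)$ is an \emph{$\eps$-solution} in $B_r^+(a)$ if there is a real distribution $b$ on $B_r'(a)$ such that
\[
|\langle b,\phi\psi\rangle|\leq\eps\|\nabla\Phi\|\|\nabla\Psi\|,\qquad
\int\nabla U\cdot\nabla\Phi\,d\omega=b[U,\Phi]
\]
for all real $\Phi,\Psi\in C_c^\infty(B_r(a))$. Here $b[\cdot,\cdot]$ is the continuous extension of $\langle b,\phi\psi\rangle$ to $\mathcal H_r(a)$. The symbol $b[U,\Phi]$ means $b[\chi U,\Phi]$, where $\chi\in C_c^\infty(B_r(a))$ equals one on $\supp\phi$.
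\end{definition}

Smooth factors may be moved from one argument of $b[\cdot,\cdot]$ to the other. For smooth $\Phi$, the value $b[U,\Phi]$ depends on $\Phi$ only through its trace. Translations and dilations do not change $\eps$. If $\eps\leq1/2$, testing with $\chi^2U$ gives the Caccioppoli inequality
\begin{equation}\label{eq:caccioppoli}
\|\nabla(\chi U)\|^2\leq2\|U\nabla\chi\|^2,\qquad\chi\in C_c^\infty(B_r(a)).
\end{equation}
This has the following consequence, which we call \emph{compactness}. Suppose that $U_j$ are $\eps_j$-solutions in $B_R^+$ with $\eps_j\to0$ and $H_{U_j}(R)$ bounded. Then a subsequence converges weakly in $L^2(B_R^+;\omega)$ and strongly on all smaller half-balls. The limit is a $0$-solution in all smaller half-balls.

Let $P_y(x)=p_{n,s}y^{2s}(|x|^2+y^2)^{-(n+2s)/2}$ be the Poisson kernel of \cite{CS07}, normalized to have integral one.

\begin{lemma}\label{lem:extension}
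Let $q\in\mathcal Q^s(\Omega)$ satisfy \eqref{eq:nonresonance}. Put $v=v_{q,\mu}$ and $U(\cdot,y)=P_y*(v+\mu)$.
\begin{enumerate}[\rm(a)]
\item For every $\eps>0$ there is $r_\eps>0$ such that $U$ is an $\eps$-solution in $B_r^+(a)$ whenever $r\leq r_\eps$ and $B_r'(a)\Subset\Omega$. The distribution $b$ does not depend on $\mu$.
\item If $a\in\Omega$ is a Lebesgue point of $v$, the $\omega$-mean of $U$ over $B_r^+(a)$ tends to $v^*(a)$ as $r\to0$.
\item If $\mu\neq0$, then $H(a,r)>0$ whenever $B_r'(a)\Subset\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows \cite[Section~3.1]{HL26}. With $c_s=2sp_{n,s}/C_{n,s}$, the extension theorem \cite{CS07} gives $\int\nabla(P_y*v)\cdot\nabla\Phi\,d\omega=c_sB_0(v,\phi)$. Above $\Omega$, the function $P_y*\mu$ is $y^{2s}$ times a smooth function, and $y^{1-2s}\partial_y(P_y*\mu)\to c_sF_\mu$ as $y\to0$. It thus has locally finite energy and zero trace, and it contributes $-c_s\int F_\mu\phi\,dx$. By \eqref{eq:source}, $U$ satisfies the equation in Definition~\ref{def:solution} with $b=-c_sq$. For $r\leq1$, \eqref{eq:form} and \eqref{eq:trace} give $|\langle q,\phi^2\rangle|\leq C(\eta+C_\eta r^{2s})\|\nabla\Phi\|^2$. Polarization proves (a).

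The mean in (b) equals $\int v(a+rz)\varphi(z)\,dz+O(r^{2s})$ for a fixed kernel $\varphi$ with integral one and $0\leq\varphi(z)\leq C(1+|z|)^{-n-2s}$. This proves (b).

If $H(a,r)=0$, then $v+\mu$ vanishes in $B_r'(a)$, and so does $(-\Delta)^s(v+\mu)$ by \eqref{eq:source}. Finite measures belong to $H^{-n}(\R^n)$. Lemma~\ref{lem:open-ucp} gives $v+\mu=0$, and hence $\mu=0$.
\end{proof}

Let $\Sp_+$ be the upper unit half-sphere. We write $d\vartheta$ for its surface measure multiplied by $y^{1-2s}$, and $\|\cdot\|_{\Sp}$ for the corresponding $L^2$ norm. Let $\mathcal P_k$ be the space of homogeneous polynomials $\Theta$ of degree $k$ that are even in $y$ and satisfy $\operatorname{div}(y^{1-2s}\nabla\Theta)=0$.

\begin{lemma}\label{lem:polynomials}
The trace maps $\mathcal P_k$ bijectively onto the homogeneous polynomials of degree $k$ on $\R^n$, and
\begin{equation}\label{eq:poly-trace}
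C^{-1}(1+k)^{-1/2}\|\Theta\|_{\Sp}\leq\|\Theta(\cdot,0)\|_{L^2(\Sp^{n-1})}\leq C(1+k)^{1/2}\|\Theta\|_{\Sp}.
\end{equation}
The spaces $\mathcal P_k$ are the eigenspaces of the form $\int_{\Sp_+}|\nabla_\vartheta\cdot|^2\,d\vartheta$, with eigenvalues $k(k+\gamma)$, and they span $L^2(\Sp_+)$. A function that is a $0$-solution in $B_r^+$ for all $r<R$ is a sum $\sum_k\Theta_k$ with $\Theta_k\in\mathcal P_k$, and
\begin{equation}\label{eq:expansion}
H(r)^2=\sum_{k\geq0}\frac{r^{2k+D}}{2k+D}\|\Theta_k\|_{\Sp}^2,\qquad 0<r\leq R.
\end{equation}
\end{lemma}
\begin{proof}
The equation determines the coefficients of $y^2,y^4,\dots$ from the trace, so the trace is injective. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^n$, and let $k=\ell+2j$. Jacobi's differential equation shows that
\[
\Theta=Y(x)\,|\bx|^{2j}\,P_j^{(-s,\,\ell+n/2-1)}\Big(\frac{|x|^2-y^2}{|\bx|^2}\Big)
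\]
belongs to $\mathcal P_k$. Its trace is a nonzero multiple of $|x|^{2j}Y$, and these products span all homogeneous polynomials of degree $k$. The formulas for the value at $1$ and for the norm of a Jacobi polynomial \cite[(4.1.1), (4.3.3)]{Sze75} give
\[
\frac{\|\Theta\|_{\Sp}^2}{\|\Theta(\cdot,0)\|_{L^2(\Sp^{n-1})}^2}
=\frac{\Gamma(1-s)^2\,j!\,\Gamma(j+\ell+n/2)}{2(k+n/2-s)\,\Gamma(j+1-s)\,\Gamma(j+\ell+n/2-s)}.
\]
(For $k=0$, the product $(n/2-s)\Gamma(n/2-s)$ is read as $\Gamma(n/2+1-s)$.) This ratio lies between $C^{-1}(1+k)^{-1}$ and $C(1+k)$. Orthogonal choices of $Y$ give functions that are orthogonal both on $\Sp_+$ and on $\Sp^{n-1}$, so \eqref{eq:poly-trace} follows.

The eigenvalue is read off from the equation in polar coordinates. Completeness follows from that of the spherical harmonics and the Jacobi polynomials. If $U$ is a $0$-solution and $\Theta\in\mathcal P_k$, then $\int\nabla\chi\cdot(\Theta\nabla U-U\nabla\Theta)\,d\omega=0$ for every radial cutoff $\chi$. Hence $r^{-k}\int U(r\vartheta)\Theta(\vartheta)\,d\vartheta$ is constant in $r$, which gives the expansion.
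\end{proof}

\subsection{Almost monotonicity of the doubling index}
The essential feature of the next estimate is that $\eps$ does not depend on the size of the index.

\begin{proposition}\label{prop:monotonicity}
Let $0<\theta\leq10^{-3}$ and $0<\delta\leq1$. There is $\eps>0$ with the following property. If $U$ is an $\eps$-solution in $B_{e^\theta}^+$ with $H(e^{-\theta})>0$, then the numbers
\[
N_-=\frac1\theta\log\frac{H(1)}{H(e^{-\theta})},\qquad N_+=\frac1\theta\log\frac{H(e^\theta)}{H(1)}
\]
satisfy $1+N_-\leq(1+\delta)(1+N_+)$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails along a sequence of $\eps$-solutions with $\eps\to0$ and $H(1)=1$. We suppress the index of the sequence, and constants do not depend on it. If $N_+$ is bounded along a subsequence, compactness gives a limit with $H(1)=1$ and $H(e^{-\theta})H(e^\theta)<1$. This is impossible, since \eqref{eq:expansion} makes $\log H$ a convex function of $\log r$. So $N_+\to\infty$.

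Choose $\tau\in\N+\frac12$ with $|\tau-(1+\delta/2)N_+|\leq1$, and put $\kappa=\theta\delta/16$. Since $N_->(1+\delta)N_+$, for large $\tau$ we have
\begin{equation}\label{eq:margin}
e^{\theta\tau}H(e^{-\theta})+e^{-\theta\tau}H(e^\theta)\leq e^{-4\kappa\tau}.
\end{equation}

\smallskip\noindent\emph{Localization.}
Write $\bx=e^t\vartheta$. Let $\chi(t)$ be a smooth cutoff that equals one on $[-\theta-\kappa,\theta-2\kappa]$ and is supported in $(-\theta-2\kappa,\theta-\kappa)$. Let $\wt\chi(t)$ equal one on $\supp\chi$ and be supported in $(-2\theta,\theta)$. We extend $b[\cdot,\cdot]$ bilinearly to complex functions. Then $V=\chi U$ satisfies
\begin{equation}\label{eq:V}
\int\nabla V\cdot\nabla\Phi\,d\omega=G(\Phi):=b[V,\wt\chi\Phi]+\int F\Phi\,d\omega
\end{equation}
for all $\Phi$ that are locally in $H^1(\omega)$ away from the origin. Here
\[
F=-2\nabla\chi\cdot\nabla U-Uy^{2s-1}\operatorname{div}(y^{1-2s}\nabla\chi).
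\]
Because $\chi$ is radial, the coefficient of $U$ is bounded and $\chi$ produces no boundary term. The function $F$ is supported where $-\theta-2\kappa\leq t\leq-\theta-\kappa$ or $\theta-2\kappa\leq t\leq\theta-\kappa$. By \eqref{eq:caccioppoli} and \eqref{eq:margin},
\begin{equation}\label{eq:F}
\|e^{-\tau t}F\|\leq Ce^{-2\kappa\tau}.
\end{equation}
On $\R\times\Sp_+$ define
\[
\|\Psi\|_\tau^2=\iint\big(|\partial_t\Psi|^2+|\nabla_\vartheta\Psi|^2+\tau^2|\Psi|^2\big)\,dt\,d\vartheta,\qquad E=\|e^{-\tau t}V\|_\tau .
\]
Since $H(1)=1$ and $H(e^{-\theta})\to0$, we have $E\geq c\tau$. We will show that $E\leq o(1)E+o(1)$, which is a contradiction.

Choose a real orthonormal basis $\{\Theta_\alpha\}$ of $L^2(\Sp_+)$ with $\Theta_\alpha\in\mathcal P_{k_\alpha}$. For $z\in\mathbb C$ set
\[
\widehat V_\alpha(z)=\iint e^{-zt}V\Theta_\alpha\,dt\,d\vartheta,\qquad\Phi_{\alpha,z}=e^{-(z+\gamma)t}\Theta_\alpha(\vartheta).
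\]
In polar coordinates, \eqref{eq:V} gives
\begin{equation}\label{eq:symbol}
(k_\alpha-z)(k_\alpha+z+\gamma)\widehat V_\alpha(z)=G(\Phi_{\alpha,z}).
\end{equation}
Let $w_\alpha(\xi)^2=\tau^2+\xi^2+k_\alpha(k_\alpha+\gamma)$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
2\pi E^2=\sum_\alpha\int_\R w_\alpha(\xi)^2|\widehat V_\alpha(\tau+i\xi)|^2\,d\xi .
\end{equation}
Put $J=\lceil\kappa\tau/3\rceil$. We split \eqref{eq:plancherel} according to whether $z=\tau+i\xi$ satisfies $|k_\alpha-z|\geq J$ or not.

\smallskip\noindent\emph{The region $|k_\alpha-z|\geq J$.}
We have $b[V,\wt\chi e^{-(\tau+\gamma)t}\Psi]=b[e^{-\tau t}V,\wt\chi e^{-\gamma t}\Psi]$. Together with \eqref{eq:F}, this gives
\[
|G(e^{-(\tau+\gamma)t}\Psi)|\leq C(\eps E+e^{-2\kappa\tau})\|\Psi\|_\tau .
\]
The functional of $\Psi$ on the left has compact support in $t$, and its Fourier coefficients are $G(\Phi_{\alpha,\tau+i\xi})$. By duality,
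\[
\sum_\alpha\int_\R w_\alpha(\xi)^{-2}|G(\Phi_{\alpha,\tau+i\xi})|^2\,d\xi\leq C(\eps E+e^{-2\kappa\tau})^2 .
\]
In the present region, both factors in front of $\widehat V_\alpha$ in \eqref{eq:symbol} have modulus at least $cw_\alpha(\xi)$. So this region contributes at most $C(\eps E+e^{-2\kappa\tau})^2$ to \eqref{eq:plancherel}.

\smallskip\noindent\emph{The region $|k_\alpha-z|<J$.}
Fix such $\alpha$ and $z$, and write $k=k_\alpha$. We claim that
\begin{equation}\label{eq:characteristic}
|G(\Phi_{\alpha,z})|\leq C\tau\big(e^{-\kappa\tau}+2^{-J}E\big).
\end{equation}
The term of $G$ containing $F$ is bounded by \eqref{eq:F}. To treat the boundary term, write $\Phi_{\alpha,z}=\zeta^\lambda\Phi_{\alpha,k}$, where $\zeta=e^{-2t}$ and $\lambda=(z-k)/2$. On the complex disc $|\zeta-1|\leq1/2$ we have $|\zeta^\lambda|\leq2^J$. Hence the $l$th Taylor coefficient of $\zeta^\lambda$ at $\zeta=1$ is at most $2^{J+l}$ in modulus. On $\supp\wt\chi$ we have $|\zeta-1|\leq1/200$. Expanding the Taylor polynomial of degree $J-1$ in powers of $\zeta$, we get there
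\begin{equation}\label{eq:taylor}
\zeta^\lambda=\sum_{l<J}c_l\zeta^l+R(\zeta),\qquad\sum_{l<J}|c_l|\leq8^J,\qquad|R|+|R'|\leq CJ\,50^{-J}.
\end{equation}
Since $|\tau-k|<J$, the remainder satisfies
\[
|b[V,\wt\chi R\Phi_{\alpha,k}]|=|b[e^{-\tau t}V,\wt\chi Re^{(\tau-k-\gamma)t}\Theta_\alpha]|\leq CE\,\tau e^{2\theta J}50^{-J}\leq C\tau2^{-J}E .
\]

Now let $0\leq l<J$. By Lemma~\ref{lem:polynomials}, there is $\Theta^{(l)}\in\mathcal P_{k+2l}$ with trace $|x|^{2l}\Theta_\alpha(x,0)$, and $\|\Theta^{(l)}\|_{\Sp}\leq C\tau$. The function $\Phi^{(l)}=e^{-(k+2l+\gamma)t}\Theta^{(l)}(\vartheta)$ has the same trace as $\zeta^l\Phi_{\alpha,k}$. Moreover $G(\Phi^{(l)})=0$, by \eqref{eq:symbol} at the point $k+2l$ applied to the basis of $\mathcal P_{k+2l}$. Using \eqref{eq:F} and $|\tau-k-2l|\leq3J$, we find
\[
|b[V,\wt\chi\zeta^l\Phi_{\alpha,k}]|=\Big|\int F\Phi^{(l)}\,d\omega\Big|\leq C\tau e^{6\theta J}e^{-2\kappa\tau}.
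\]
Since $8^Je^{6\theta J}\leq9^J\leq9e^{\kappa\tau}$, summation over $l$ proves \eqref{eq:characteristic}.

In this region $|k-z|\geq1/2$, $|k+z+\gamma|\geq\tau/2$ and $w_\alpha(\xi)\leq C\tau$. So \eqref{eq:symbol} gives $w_\alpha|\widehat V_\alpha(z)|\leq C|G(\Phi_{\alpha,z})|$. At most $C\tau^n$ indices $\alpha$ occur, and $|\xi|<J$. Adding the two regions, we obtain
\[
E\leq C\eps E+C\tau^{(n+3)/2}\big(e^{-\kappa\tau}+2^{-J}E\big).
\]
As $\eps\to0$ and $\tau\to\infty$, this contradicts $E\geq c\tau$.
\end{proof}

\subsection{Zeros at which the solution decays slowly}
Put $\tau_*=(D+1)/2$. This is the growth exponent of $H$ for a function that is homogeneous of degree $1/2$.

\begin{lemma}\label{lem:gap}
There is $\eps_*>0$ such that every $\eps_*$-solution in $B_2^+$ has the following property. If $\int_{B_1^+}U\,d\omega=0$, or if $H(1)\geq2^{\tau_*}H(1/2)$, then $H(2)\geq2^{\tau_*}H(1)$.
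\end{lemma}
\begin{proof}
Otherwise compactness gives a $0$-solution for which
\[
\varphi(r)=r^{-2\tau_*}H(r)^2=\sum_kc_kr^{2k-1},\qquad c_k\geq0,
\]
satisfies $\varphi(1)=1$ and $\varphi(2)\leq1$, and in addition $c_0=0$ or $\varphi(1/2)\leq1$. If $c_0=0$, then $\varphi(2)\geq2$. In any case $\varphi(2)+\varphi(1/2)\geq5/2$. Both alternatives are therefore impossible.
\end{proof}

Let $v$ and $U$ be as in Lemma~\ref{lem:extension}, with $\mu\neq0$. We define $\Sigma$ to be the set of points $a\in\Omega$ such that
\begin{equation}\label{eq:Sigma}
H_U(a,2^{1-i})\geq2^{\tau_*}H_U(a,2^{-i})\quad\text{for all sufficiently large }i.
\end{equation}

\begin{proposition}\label{prop:slow}
The set $\mathcal Z=\{a\in\Omega\setminus\Sigma:v^*(a)=0\}$ has capacity zero.
\end{proposition}
\begin{proof}
Let $f\in C_c^\infty(\Omega_e)$, and let $U_f$ be the extension of $f+v_{q,f}$. We first show that $v_{q,f}^*(a)=0$ at every $a\in\mathcal Z$ that is a Lebesgue point of $v_{q,f}$.

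Choose $i_0$ so that $U$ and $U_f$, and hence all their linear combinations, are $\eps_*$-solutions in $B^+_{2^{1-i_0}}(a)$. For $j\geq i_0$, choose a unit vector $(\alpha_j,\beta_j)\in\R^2$ such that $\alpha_jU+\beta_jU_f$ has mean zero on $B^+_{2^{-j}}(a)$. By Lemma~\ref{lem:gap} and downward induction, this combination satisfies the inequality in \eqref{eq:Sigma} for $i_0\leq i\leq j$. Pass to a limit $(\alpha,\beta)$ of these vectors. Then $\wt U=\alpha U+\beta U_f$ satisfies the inequality for all $i\geq i_0$. Since $a\notin\Sigma$, we have $\beta\neq0$.

It follows that $H_{\wt U}(a,2^{-i})\leq C2^{-i\tau_*}$, so the mean of $\wt U$ on $B^+_{2^{-i}}(a)$ is $O(2^{-i/2})$. Lemma~\ref{lem:extension}(b) gives $\alpha v^*(a)+\beta v^*_{q,f}(a)=0$. Hence $v^*_{q,f}(a)=0$.

Now let $\psi\in C_c^\infty(\Omega)$ equal one on a ball $B'$. Then $(\psi-v_{q,f})^*=1$ on $\mathcal Z\cap B'$, apart from a set of capacity zero. By (C1), $\Capa(\mathcal Z\cap B')\leq C\|\psi-v_{q,f}\|_{H^s}^2$. The right-hand side can be made arbitrarily small by Lemma~\ref{lem:runge}. Countably many such balls cover $\Omega$.
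\end{proof}

\subsection{The dimension of the remaining zeros}

\begin{definition}
Let $K\geq2$, and let $U$ be a function on the upper half-space. A pair $(a,r)$ is \emph{$K$-homogeneous} if $U$ is a $K^{-1}$-solution in $B_{Kr}^+(a)$, $H(a,r)>0$, and there is an exponent $\tau\geq D/2+1/4$ with
\[
\Big|\log\frac{H(a,\rho)}{H(a,r)}-\tau\log\frac\rho r\Big|\leq\frac\tau K\quad\text{for }r/K\leq\rho\leq Kr.
\]
\end{definition}

\begin{lemma}\label{lem:density}
Let $U$ and $\Sigma$ be as above, let $a\in\Sigma$, and let $A,K\geq2$. The set of $k\in\N$ for which $(a,A^{-k})$ is not $K$-homogeneous has density zero.
\end{lemma}
\begin{proof}
Let $\eta>0$ be small. Choose $M\in\N$ with $\theta=M^{-1}\log A\leq\min\{\eta,10^{-3}\}$. For large $i$, put
\[
r_i=e^{-i\theta},\qquad N_i=\frac1\theta\log\frac{H(a,r_{i-1})}{H(a,r_i)}\geq0,\qquad\Delta_i=\log\frac{1+N_{i+1}}{1+N_i}.
\]
By Lemma~\ref{lem:extension}(a) and Proposition~\ref{prop:monotonicity}, the positive part of $\Delta_i$ tends to zero. The partial sums of $\sum\Delta_i$ are bounded below. Hence the Ces\`aro means of $|\Delta_i|$ tend to zero.

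Fix $L\geq2+\theta^{-1}\log K$. For all $i$ outside a set of density zero, we then have $|N_l-N_i|\leq\eta(1+N_i)$ whenever $|l-i|\leq L$. We sum over $l$ and use the monotonicity of $H$ between consecutive radii. For these $i$ we get
\[
\Big|\log\frac{H(a,\rho)}{H(a,r_i)}-N_i\log\frac\rho{r_i}\Big|\leq C_K\eta(1+N_i),\qquad r_i/K\leq\rho\leq Kr_i .
\]
This range contains two consecutive dyadic radii. So \eqref{eq:Sigma} gives $N_i\geq\tau_*-C_K'\eta(1+N_i)$ for large $i$. If $\eta$ is small in terms of $K$, the pair $(a,r_i)$ is therefore $K$-homogeneous with exponent $N_i$. Finally, $A^{-k}=r_{Mk}$.
\end{proof}

The next lemma says that an almost homogeneous solution of high degree cannot be exponentially small near the boundary.

\begin{lemma}\label{lem:boundary}
Let $U_j$ be $\frac12$-solutions in $B_2^+$, and let $\tau_j\to\infty$. Suppose that $\tau_j^{-1}\log H_{U_j}(\rho)\to\log\rho$ for every $0<\rho<2$. If $\mathcal N\subset B_2$ is an open neighborhood of $\overline{B_1'}\times\{0\}$, then
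\[
\liminf_{j\to\infty}\tau_j^{-1}\log\|U_j\|_{L^2(\mathcal N;\omega)}\geq0 .
\]
\end{lemma}
\begin{proof}
We drop the index $j$. Suppose that $\|U\|_{L^2(\mathcal N;\omega)}\leq e^{-\kappa\tau}$ along a subsequence, for some $\kappa>0$. Fix a small $\theta\in(0,\kappa/2)$ and $\chi\in C_c^\infty(\mathcal N)$ with $\chi=1$ on $B'_{e^\theta}\times\{0\}$. By \eqref{eq:caccioppoli}, $\|\nabla(\chi U)\|\leq Ce^{-\kappa\tau}$. Define $V\in\mathcal H_{e^\theta}$ by
\[
\int\nabla V\cdot\nabla\Phi\,d\omega=b[\chi U,\Phi],\qquad\Phi\in\mathcal H_{e^\theta}.
\]
Then $\|\nabla V\|\leq Ce^{-\kappa\tau}$, and $U^0=U-V$ is a $0$-solution in $B_{e^\theta}^+$. By \eqref{eq:trace}, the trace of $U^0$ has norm at most $Ce^{-\kappa\tau}$ in $L^2(B'_{e^\theta})$, and
\begin{equation}\label{eq:U0}
H_{U^0}(\rho)=\rho^\tau e^{o(\tau)}\quad\text{for }\rho=e^{-\theta},\ 1,\ e^\theta .
\end{equation}
Write $U^0=\sum\Theta_k$, and let $p_k$ be the restriction of $\Theta_k(\cdot,0)$ to $\Sp^{n-1}$. From \eqref{eq:expansion} at $r=e^{\pm\theta}$ and \eqref{eq:poly-trace}, we get, uniformly in $k$,
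\begin{equation}\label{eq:band}
\|\Theta_k\|_{\Sp}+\|p_k\|_{L^2(\Sp^{n-1})}\leq(1+k)e^{-\theta|k-\tau|+o(\tau)}.
\end{equation}
Let $m=\lfloor\tau\rfloor$. The series $\Psi(\zeta)=\sum_k\zeta^{k-m}p_k$ defines a holomorphic function on the annulus $\mathcal A=\{e^{-\theta/2}<|\zeta|<e^{\theta/2}\}$, with values in $L^2(\Sp^{n-1})$. Its norm $|\Psi|$ is at most $e^{o(\tau)}$ on $\mathcal A$.

For $\zeta\in I=[1,e^{\theta/4}]$, the function $\zeta^m\Psi(\zeta)$ is the trace of $U^0$ on the sphere of radius $\zeta$. Hence $\int_I|\Psi|^2\leq Ce^{-2\kappa\tau}$. Cauchy's estimate gives $|\Psi'|\leq e^{o(\tau)}$ on $I$, so
\[
\sup_I|\Psi|^2\leq C\int_I\big(|\Psi|^2+|\Psi||\Psi'|\big)\leq e^{-\kappa\tau+o(\tau)}.
\]
The harmonic measure of $I$ in $\mathcal A\setminus I$ has a positive lower bound on the unit circle. We apply the two constants theorem \cite[Section~4.3]{Ran95} to the subharmonic function $\log|\Psi|$. It gives $|\Psi|\leq e^{-\kappa'\tau}$ on the unit circle for large $\tau$, with a fixed $\kappa'>0$. Therefore $\|p_k\|_{L^2(\Sp^{n-1})}\leq e^{-\kappa'\tau}$ for all $k$.

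We use this bound and \eqref{eq:poly-trace} for $k\leq2\tau$, and \eqref{eq:band} for $k>2\tau$. Then \eqref{eq:expansion} shows that $H_{U^0}(1)$ is exponentially small in $\tau$. This contradicts \eqref{eq:U0}.
\end{proof}

\begin{lemma}\label{lem:support}
For every $0<\beta\leq1/2$ there is $K\geq2$, depending only on $n,s,\beta$, with the following property. If $(a,r)$ is $K$-homogeneous, then there is a unit vector $\nu\in\R^n$ such that
\[
(a'-a)\cdot\nu\leq\beta r
\]
for all $K$-homogeneous pairs $(a',r)$ with $|a'-a|\leq r$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for each $K=j$, with a function $U_j$ and an exponent $\tau_j$ at $(a,r)$. Write $H_j=H_{U_j}$, and normalize so that $a=0$, $r=1$ and $H_j(0,1)=1$. Let $G_j$ be the set of $a'$ with $|a'|\leq1$ for which $(a',1)$ is $j$-homogeneous. Our assumption is that
\begin{equation}\label{eq:surrounded}
\text{for every unit vector $\nu$ there is $a'\in G_j$ with $a'\cdot\nu>\beta$.}
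\end{equation}

We claim that for each fixed $\rho>0$, uniformly in $a'\in G_j$,
\begin{equation}\label{eq:same}
\log H_j(a',\rho)=\tau_j(\log\rho+o(1)).
\end{equation}
For fixed $\rho_0\geq2$, the inclusions $B_{\rho_0-1}\subset B_{\rho_0}(a')\subset B_{\rho_0+1}$ give
\[
\log H_j(a',\rho_0)=\tau_j\big(\log\rho_0+O(1/\rho_0)+o(1)\big).
\]
Compare this formula at $\rho_0$ and $2\rho_0$, and let $\rho_0$ be large. It shows that the exponent at $(a',1)$ is $\tau_j(1+o(1))$. Homogeneity at $(a',1)$ then transfers the formula from $\rho_0$ to $\rho$, with the same error $O(1/\rho_0)+o(1)$. Since $\rho_0$ is arbitrary, \eqref{eq:same} follows.

\smallskip\noindent\emph{Bounded exponents.}
Suppose that $\tau_j\to\tau<\infty$ along a subsequence. By compactness, a further subsequence of $U_j$ converges on every half-ball to a $0$-solution $U_\infty$ with $H(0,\rho)=\rho^\tau$ for all $\rho$. By \eqref{eq:expansion}, $U_\infty\in\mathcal P_m$ with $m=\tau-D/2\geq1/4$. Its trace $P$ is thus a nonconstant homogeneous polynomial. Choose a unit vector $\nu$ orthogonal to the proper subspace $\{a'\in\R^n:a'\cdot\nabla P\equiv0\}$.

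Let $a'$ be a limit of points given by \eqref{eq:surrounded}, so that $a'\cdot\nu\geq\beta$. By \eqref{eq:same}, the limit also satisfies $H(a',\rho)=\rho^\tau$. Hence $P(\cdot+a')$ is homogeneous of degree $m$, and its part of degree $m-1$, namely $a'\cdot\nabla P$, vanishes. This contradicts the choice of $\nu$.

\smallskip\noindent\emph{Unbounded exponents.}
Suppose that $\tau_j\to\infty$, and put $R=1/\beta$. For $x\in\overline{B_R'}$, \eqref{eq:surrounded} gives $a'\in G_j$ with $a'\cdot x\geq\beta|x|$. Then
\[
|x-a'|^2\leq|x|^2-2\beta|x|+1\leq R^2-1 .
\]
Fix $\varrho>0$ with $R_1=\sqrt{R^2-1}+\varrho<R$. Cover $\overline{B_R'}\times\{0\}$ by finitely many balls $B_\varrho(x_l)$ with $x_l\in\overline{B_R'}$, and let $\mathcal N$ be their union. For every $j$, each of these balls lies in some $B_{R_1}(a')$ with $a'\in G_j$. By \eqref{eq:same},
\[
\|U_j\|_{L^2(\mathcal N;\omega)}\leq R_1^{\tau_j}e^{o(\tau_j)}.
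\]
Since $R_1<R$, this contradicts Lemma~\ref{lem:boundary} for the functions $R^{-\tau_j}U_j(R\,\cdot)$.
\end{proof}

\begin{proposition}\label{prop:dimension}
The set $\Sigma$ has Hausdorff dimension at most $n-1$.
\end{proposition}
\begin{proof}
Fix an integer $A\geq2$, and take $K$ from Lemma~\ref{lem:support} with $\beta=1/A$. We use nested grids in $\R^n$ in which a cube of generation $k$ has diameter $A^{-k}$ and has $A^n$ children. Call $k$ \emph{good} for $a$ if $(a,A^{-k})$ is $K$-homogeneous.

Let $Q$ have generation $k$. We claim that the points of $Q$ for which $k$ is good meet at most $C_nA^{n-1}$ children of $Q$, where $C_n\geq1$ depends only on $n$. To each such point $a$ assign the vector $\nu$ of Lemma~\ref{lem:support} and a signed coordinate vector $\mathbf e$ with $\nu\cdot\mathbf e\geq n^{-1/2}$. Suppose that $a$ and $a'$ have the same $\mathbf e$, that they lie in the same column of children parallel to $\mathbf e$, and that $\lambda=(a'-a)\cdot\mathbf e\geq0$. Then
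\[
A^{-k-1}\geq(a'-a)\cdot\nu\geq\lambda n^{-1/2}-A^{-k-1}.
\]
So $\lambda$ is at most $2n$ side lengths of a child. There are $2n$ choices of $\mathbf e$ and $A^{n-1}$ columns for each, and the claim follows.

Let $\eta>0$. Let $\Sigma_m$ be the set of $a\in\Sigma$ such that, for every $k\geq m$, at most $\eta k$ of the integers $0,\dots,k-1$ fail to be good for $a$. By Lemma~\ref{lem:density}, $\Sigma=\bigcup_m\Sigma_m$. Fix $k\geq m$ and a set $I\subset\{0,\dots,k-1\}$ with $|I|\leq\eta k$. By the claim, the points whose exceptional integers form the set $I$ meet at most
\[
C_\Omega(C_nA^{n-1})^{k-|I|}A^{n|I|}\leq C_\Omega(C_nA^{n-1+\eta})^k
\]
cubes of generation $k$. There are at most $2^k$ choices of $I$. Hence $\Sigma_m$ has upper box dimension at most $n-1+\eta+\log(2C_n)/\log A$. The same bound holds for the Hausdorff dimension of $\Sigma$. Let $\eta\to0$ and $A\to\infty$.
\end{proof}

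\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero-set}]
The zero set is contained in $\mathcal Z\cup\Sigma$. Apply Propositions~\ref{prop:slow} and~\ref{prop:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Put $h=q_1-q_2$ and $v=v_{q_1,\mu}$. By Proposition~\ref{prop:reciprocity}, $h[v,\cdot]=0$ on $X$. Fix $\psi\in C_c^\infty(\Omega)$, and let $\chi\in C_c^\infty(\Omega)$ equal one near $\supp\psi$. For $w\in H^s(\R^n)$ supported in $\supp\psi$, write $h(w)=h[w,\chi]$. This is continuous in $w$, and $h(\psi)=\langle h,\psi\rangle$. We have to show that $h(\psi)=0$.

\smallskip\noindent\emph{Division by $v$.}
Let $w\in H^s\cap L^\infty$ be supported in $\supp\psi$, and suppose that $|v|\geq c>0$ almost everywhere on $\{w\neq0\}$. We claim that $h(w)=0$.

If $w_1,w_2\in H^s\cap L^\infty$ and $w_2$ is supported in $\supp\psi$, then
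\begin{equation}\label{eq:product}
h[\chi w_1,w_2]=h(w_1w_2).
\end{equation}
To see this, mollify both factors. The products of the mollifications are bounded in $H^s$ and converge in $L^2$, so they converge weakly in $H^s$.

Let $\Xi(\lambda)=\lambda/\max\{\lambda^2,c^2\}$, and let $T_M(\lambda)$ be the truncation of $\lambda$ to $[-M,M]$. By \eqref{eq:product},
\[
h[\chi T_M(v),w\,\Xi(v)]=h\big(w\,T_M(v)\Xi(v)\big).
\]
For $M\geq c$, the functions $T_M\Xi$ are bounded by one and are uniformly Lipschitz. So $wT_M(v)\Xi(v)$ is bounded in $H^s$, and it converges weakly to $wv\,\Xi(v)=w$ as $M\to\infty$. Also $\chi T_M(v)\to\chi v$ weakly in $X$. Therefore $h(w)=h[v,w\,\Xi(v)]=0$.

\smallskip\noindent\emph{Removal of the zero set.}
Let $\eta>0$. Apply (C2) to $v$ and the set $\mathcal Z$ of Proposition~\ref{prop:slow}, and put $w=\psi(1-g)$. The set
\[
Z=\{x\in\supp\psi\setminus O:v^*(x)=0\}
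\]
is a compact subset of $\Sigma$. Let $n-1<d\leq n$. By Proposition~\ref{prop:dimension}, for each $j$ we can cover $Z$ by finitely many open balls $B'_{r_l}(x_l)$ with $\sum_lr_l^d<1/j$. Fix $\varphi\in C_c^\infty(\R^n)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_1'$, and set
\[
g_j(x)=\max_l\varphi\big((x-x_l)/r_l\big).
\]
If $Z$ is empty, take $g_j=0$. Then $g_j$ is Lipschitz, $g_j=1$ near $Z$, and $|\supp g_j|\to0$.

Remove $O$ and the covering balls from $\supp\psi$. On the remaining compact set, $v^*$ is continuous and has no zeros. The first step therefore applies to $w(1-g_j)$, and it gives $h(w)=h(wg_j)$. We now show that $h(wg_j)\to0$ for a suitable $d$.

In case (ii), take $d=n$. Since $wg_j$ is bounded, mollification gives $h(wg_j)=\int hwg_j\,dx$. This tends to zero because $|\supp g_j|\to0$.

If $s<1/2$, then (iii) holds with $t=s$ and $p=2$, because $h\in H^{-s}_{\rm loc}(\Omega)$. It thus remains to treat (iii) when $p=2$ or $s\geq1/2$. Let $p'$ be the conjugate exponent, choose $t<t'<1/p'$, and take $d=n-t'p'$. The increments of a maximum are bounded by the largest increment of its terms, so
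\[
\iint\frac{|g_j(x)-g_j(z)|^{p'}}{|x-z|^{n+t'p'}}\,dx\,dz\leq C\sum_lr_l^{n-t'p'}\longrightarrow0 .
\]
Since $t'>t$, it follows that $g_j\to0$ in $W^{t,p'}$.

We also have $w\in W^{t,p'}$. If $p'\leq2$, this holds because $w\in H^s$ has compact support and $t\leq s$. If $p'>2$, then $t'p'<1\leq2s$, and the double integral above is finite for every compactly supported function in $H^s\cap L^\infty$. By the algebra property, $wg_j$ is bounded in $W^{t,p'}$. It tends to zero in $L^{p'}$, and hence weakly in $W^{t,p'}$. By mollification, $h(wg_j)$ is the pairing of $\chi h\in W^{-t,p}$ with $wg_j$. So $h(wg_j)\to0$.

In all cases, $h(\psi(1-g))=0$. Since $\|g\|_{H^s}\leq\eta$ and $\eta$ is arbitrary, $h(\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Let $\mu=\delta_{x_0}$. The function $F_\mu$ is smooth and positive near $\overline\Omega$. If $F_\mu1_\Omega$ were in $H^s(\R^n)$, then so would be $1_\Omega$. But $\Omega$ is bounded, so the triangle inequality in $L^1$ along multiples of $z$ gives $\|1_\Omega(\cdot+z)-1_\Omega\|_{L^2}^2\geq c|z|$ for small $z$. This is incompatible with $s>1/2$. Hence $F_\mu1_\Omega\notin X$.

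In particular, $F_\mu$ has a nonzero projection $\varphi$ onto the eigenspace of a Dirichlet eigenvalue $\lambda_*$ of $(-\Delta)^s$ other than the first. The first eigenfunction is positive and orthogonal to $\varphi$, so $\varphi$ takes both signs. As $\lambda\to\lambda_*$, the eigenfunction expansion gives $(\lambda_*-\lambda)v_{-\lambda,\mu}\to\varphi$ in $L^2$. We can thus fix a constant $q_1=-\lambda$ satisfying \eqref{eq:nonresonance} for which $v=v_{q_1,\mu}$ takes both signs.

The function $v$ is smooth in $\Omega$ by interior regularity. Its zero set in $\Omega$ has empty interior by Lemma~\ref{lem:open-ucp}. Since $\Omega$ is connected, the closures of $\{v>0\}$ and $\{v<0\}$ meet in $\Omega$. So $v$ takes both signs in some ball compactly contained in $\Omega$. After a rotation, this ball contains a closed cylinder $\mathcal D\times[\alpha,\beta]$, with $\mathcal D$ a disc in $\R^{n-1}$, such that $v<0$ on its bottom and $v>0$ on its top.

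For $x'\in\mathcal D$, let $\pi(x')$ be the smallest zero of $v(x',\cdot)$ in $[\alpha,\beta]$. The function $\pi$ is lower semicontinuous. Define
\[
\int\phi\,d\sigma_0=\int_{\mathcal D}\phi(x',\pi(x'))\,dx' .
\]
For $n=1$ this is a Dirac mass. The measure $\sigma_0$ is nonzero, and it is supported in a compact subset of $\Omega\cap\{v=0\}$. The Sobolev embedding in the last variable gives
\[
\|\phi\|_{L^{p'}(\sigma_0)}\leq C\|\phi\|_{W^{t,p'}(\R^n)}\quad\text{whenever }tp'>1 .
\]
Hence $\sigma_0\in W^{-t,p}$ for $t>1-1/p$. Taking $p=2$ and $1/2<t<s$ and interpolating, we also get $\sigma_0\in\mathcal Q^s(\Omega)$.

Let $\sigma=c\sigma_0$, with $c>0$ so small that $B_{q_1+\sigma}$ still induces an isomorphism from $X$ onto $X^*$. Then $q_2=q_1+\sigma$ satisfies \eqref{eq:nonresonance}. For $\phi\in C_c^\infty(\Omega)$ we have $\sigma[v,\phi]=\int v\phi\,d\sigma=0$, and by density $\sigma[v,\cdot]=0$ on $X$. Proposition~\ref{prop:reciprocity} with $W=\Omega_e$ shows that the data of $q_1$ and $q_2$ at $x_0$ coincide.
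\end{proof}

\end{document}
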